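# Nonredundant Sampling on Unions of Nyquist Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies when a union of Nyquist regions admits stable, nonredundant sampling, or equivalently, a Riesz basis of exponentials. For two lattices in any dimension, it is shown that every disjoint union of bounded Nyquist regions, one for each lattice, has such a basis if and only if the lattices are commensurable. In particular, two disjoint bounded sets can each have an orthogonal basis of exponentials while their union has no Riesz basis of exponentials.

For a single lattice, a finite disjoint union of Nyquist regions is a multi-tile, and bounded multi-tiles are known to have Riesz bases. The paper shows that in every dimension there are unbounded multi-tiles with no Riesz basis of exponentials at all. On the line, a basis always exists when just one of the regions is unbounded, and may fail to exist when two are. The construction of the basis comes from onion peeling.

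## I. Introduction

In the simplest form of sampling, the spectrum of an image is confined to a *Nyquist region*, i.e., a set containing one point from each coset of a lattice in frequency space. The samples on the reciprocal lattice then determine the image stably, and none of them is redundant. For a general spectral support $\Omega$, we call $\Lambda$ a *Riesz sampling set* if sampling on $\Lambda$ is an isomorphism from the finite-energy images bandlimited to $\Omega$ onto $\ell^2(\Lambda)$. Equivalently, the exponentials with frequencies in $\Lambda$ form a Riesz basis of $L^2(\Omega)$. Such a set meets Landau's bound on sampling density [2] exactly.

Prelee and Neuhoff [1] showed how to combine several lattice samplings. Their onion-peeling procedure recovers one part of the spectrum, subtracts its contribution from the remaining samples, and repeats. In this way they reconstruct images bandlimited to a union of rectangular Nyquist regions. Two general questions about such unions have, to our knowledge, remained open.

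The first is whether Riesz bases can always be combined. That is, if two disjoint sets have Riesz sampling sets, must their union have one? The most favorable case is that in which both sets are bounded Nyquist regions.

The second concerns $\kappa$-*tiles*, which are disjoint unions of $\kappa$ Nyquist regions, or *layers*, for one lattice. Every bounded $\kappa$-tile has a Riesz sampling set consisting of $\kappa$ shifted lattices [5], [6]. Kolountzakis [6, Open Problem 1] asked whether boundedness can be dropped. Agora, Antezana and Cabrelli [7] showed that a sampling set of that particular form need not exist. This left undecided whether an unbounded $\kappa$-tile always has a Riesz sampling set of some other form.

The main results of this paper answer both questions.

- (a) On the line, a $\kappa$-tile with $\kappa-1$ bounded layers always has a Riesz sampling set (Theorem 1).
- (b) Any two incommensurable lattices in $\mathbb R^d$ have disjoint bounded Nyquist regions whose union has no Riesz sampling set. This never happens for commensurable lattices (Theorem 2).
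- (c) For every $d\ge1$ and $\kappa\ge2$, some $\kappa$-tile with $\kappa-2$ bounded layers has no Riesz sampling set (Theorem 3).

For (a), we peel off the bounded layers with shifted lattices and sample what remains on a jittered lattice. For (b) and (c), we obtain a necessary condition. A Riesz sampling set for $\Omega$ is also one for each translate $\Omega+h$. After the common part of these two sets is removed, what is left of one must alias stably onto what is left of the other. As will be seen, a nonzero spectrum $g$ supported in $(\Omega+h)\setminus\Omega$ therefore satisfies
$$\|g\|\le C\,\big\|\mathcal Ag\big\|_{L^2(\Omega\setminus(\Omega+h))},$$
where $\mathcal Ag$ is the spectrum in $\Omega$ having the same samples as $g$. We build unions of Nyquist regions for which these inequalities cannot all hold.

We now relate these results to earlier work. On the positive side, Kozma and Nitzan combined Riesz bases for finite unions of intervals [3] and of axis-parallel boxes [4]. Recursive reconstruction from unions of lattices appears in [11], and Debernardi and Lev [12] developed it into Riesz bases for zonotopes. For unbounded multi-tiles, the papers [8]–[10] give conditions for a basis made of finitely many shifted lattices. The bases in Theorem 1 need not have that form. Its proof uses the theorem of Marcus, Spielman and Srivastava [18], which was applied to exponential frames on unbounded sets in [19].

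On the negative side, Kozma, Nitzan and Olevskii [13] found the first set with no Riesz basis of exponentials. Recently, Wan [14] and Ortega-Cerdà [15] proved nonexistence for disks and triangles, and Lee [16] gave further countable unions of intervals. As far as we know, these works do not treat the two questions above. The strategy of playing a set against its small translates and averaging over the dual basis is due to [13]. Lemma 4 below is a form of the homogeneous approximation property [17], and the exchange along alternating chains in Section IV-D is a standard device of matching theory.

Sections III and IV are independent, so a reader interested only in the counterexamples can go from Section II to Section IV.

## II. Preliminaries

All sets are measurable, and all lattices have full rank. We write $|Y|$ for Lebesgue measure, $|u|$ for the maximum norm of a vector, and $\|\cdot\|$ for the $L^2$, $\ell^2$ or operator norm. Let $P_Y$ denote multiplication by the indicator of $Y$, and let $\tau_hf(u)=f(u-h)$. Put $e(t)=e^{2\pi it}$ and $e_\lambda(u)=e(\lambda\cdot u)$.

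A set is a $\kappa$-*tile* for a lattice $\Gamma$ if it has exactly $\kappa$ points in almost every coset of $\Gamma$. A *Nyquist region* is a $1$-tile. Two lattices are *commensurable* if their intersection has full rank.

The image with spectrum $f$ is $\hat f(t)=\int f\,e_{-t}$, and its samples on $\Lambda$ are $Tf=(\hat f(\lambda))_{\lambda\in\Lambda}$. For $0<|\Omega|<\infty$, the set $\Lambda$ is a *Riesz sampling set* for $\Omega$ if $T$ maps $L^2(\Omega)$ onto $\ell^2(\Lambda)$ and
$$\alpha\|f\|\le\|Tf\|\le\beta\|f\|,\qquad f\in L^2(\Omega),\tag{1}$$
for some $\alpha,\beta>0$. This property, with the same $\alpha$ and $\beta$, survives translating $\Omega$ or $\Lambda$. It forces $\Lambda$ to be *separated*, i.e., its points are a fixed distance apart, because $\|e_\lambda-e_\mu\|_{L^2(\Omega)}\to0$ as $\lambda-\mu\to0$.

We use three known results.

**Fact 1** (see [20]). If $\Lambda$ is separated, there is a constant $C$ such that for every cube $S$ of side $2$,
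$$\|Tg\|\le C\|g\|\quad(g\in L^2(S)),\qquad \int_S\Big|\sum_\lambda c_\lambda e_\lambda\Big|^2\le C\sum_\lambda|c_\lambda|^2 .$$

**Fact 2** ([6]; see also [5]). Every bounded $\kappa$-tile has a Riesz sampling set.

**Fact 3** ([18, Theorem 1.4]). Let $w_1,\dots,w_M$ be independent, finitely valued random vectors in $\mathbb C^N$, with $\sum\mathbb E\,w_mw_m^*=I$ and $\mathbb E\|w_m\|^2\le\epsilon$. Then $\|\sum w_mw_m^*\|\le(1+\sqrt\epsilon)^2$ with positive probability.

Fact 3 also holds when $\sum\mathbb E\,w_mw_m^*\le I$, as one sees by adjoining short deterministic vectors.

## III. One-Dimensional Sampling with One Unbounded Layer

Let $\kappa\ge2$ and $\Omega=\Omega_0\cup\Omega_1\subset\mathbb R$, where $\Omega_0$ is a bounded $(\kappa-1)$-tile for $\mathbb Z$ and $\Omega_1$ is a Nyquist region for $\mathbb Z$ disjoint from $\Omega_0$. For almost every $x\in[0,1)$, denote the points of $\Omega_0$ in $x+\mathbb Z$ by $x+n_1(x)<\dots<x+n_{\kappa-1}(x)$, and the point of $\Omega_1$ by $x+n(x)$. The functions $n_i$ are bounded, but $n$ need not be.

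### A. Peeling off the bounded layers

Choose an irrational $t$ such that the functions
$$y,\quad 1,\quad e(ty),\ \dots,\ e((\kappa-2)ty)$$
are linearly independent on every set of $\kappa$ integers $y_1<\dots<y_\kappa$. Such a $t$ exists. Indeed, the relevant determinant is a Laurent polynomial in $e(t)$ with leading coefficient $\pm(y_2-y_1)$, so only countably many $t$ are excluded. Constants in this section depend only on $\Omega$ and $t$.

The Vandermonde matrices $\big(e(ltn_i(x))\big)_{l,i}$, with $0\le l\le\kappa-2$, are invertible, and only finitely many of them occur. Hence each $f\in L^2(\Omega_0)$ is uniquely $\sum_le_{lt}f_l$ with $1$-periodic $f_l$, with equivalence of norms. Thus
$$\Lambda_0=\bigcup_{l=0}^{\kappa-2}(\mathbb Z+lt)$$
is a Riesz sampling set for $\Omega_0$. For the same reason, there are bounded functions $c_i(x)$ with
$$\sum_ic_i\,e(ltn_i)=e(ltn),\qquad 0\le l\le\kappa-2 .$$
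In particular, $\sum_ic_i=1$.

By the choice of $t$, the quantity $D=n-\sum_ic_in_i$ never vanishes. It takes finitely many values on each set where $n$ is bounded, and $D-n$ is bounded. Therefore
$$c\,(1+|n|)\le|D|\le C\,(1+|n|).\tag{2}$$

Now subtract from the unbounded layer what the bounded layers predict:
$$\Phi f(x)=f(x+n(x))-\sum_ic_i(x)f(x+n_i(x)).$$
The map $f\mapsto(f|_{\Omega_0},\Phi f)$ is an isomorphism from $L^2(\Omega)$ onto $L^2(\Omega_0)\oplus L^2[0,1)$, and $\Phi e_\lambda=0$ for $\lambda\in\Lambda_0$.

Suppose $\{\lambda_m\}$ is separated and $\{\Phi e_{\lambda_m}\}$ is a Riesz basis of $L^2[0,1)$. Then the synthesis operator of $\Lambda_0\cup\{\lambda_m\}$ is block triangular. Its diagonal blocks are invertible, and its off-diagonal block is bounded by Fact 1. So it suffices to find such a sequence $\{\lambda_m\}$.

### B. Choosing the jitter

We take $\lambda_m=m+\delta\xi_m$ for $m\in\mathbb Z$, with $\xi_m\in[1,2]$ and small $\delta>0$. Then $\Phi e_{\lambda_m}=\xi_m\,p(\cdot,\xi_m)\,e_m$, where
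$$p(x,\xi)=\xi^{-1}e(\delta\xi x)\Big[e(\delta\xi n)-\sum_ic_i\,e(\delta\xi n_i)\Big].$$
Define
$$q(x)=\int_1^2p(x,\xi)\,d\xi,\qquad r=\frac pq-1,$$
and let $G=\{x:|n(x)|\le\delta^{-1/2}\}$ and $E=[0,1)\setminus G$. Note that $|E|\to0$ as $\delta\to0$.

**Lemma 1.** For all small $\delta$, and with constants independent of $\delta$,

- (a) $c\delta\le|q|\le C$ and $|r|\le C_0$;
- (b) $|r|+|\partial_\xi r|\le C\delta^{1/2}$ on $G$.

*Proof:* Put $\nu=\delta(1+|n|)$. As a function of $\delta\xi$, the bracket in $p$ vanishes at $0$, has derivative $2\pi iD$ there, and has second derivative $O((1+|n|)^2)$. Hence, by (2), for $\nu\le1$,
$$p=2\pi i\,\delta D\,(1+O(\nu)),\qquad \partial_\xi p=O(\nu^2).$$
So there is $\nu_0>0$ such that $|q|\ge c\nu$ and $|r|+|\partial_\xi r|\le C\nu$ whenever $\nu\le\nu_0$. This proves (b), and it proves (a) in this range.

If $\nu>\nu_0$ and $\delta$ is small, then $\delta|n|\ge\nu_0/2$ and $p=\xi^{-1}(e(\delta\xi n)-1)+O(\delta)$. The function
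$$y\mapsto\int_1^2(1-\cos2\pi\xi y)\,\xi^{-1}d\xi$$
is continuous, is positive for $y\neq0$, and tends to $\log2$ at infinity. Therefore $-\operatorname{Re}q\ge c$. Since $|p|\le C$, part (a) follows. $\square$

Define an operator $\Xi$ on $L^2[0,1)$ by $\Xi e_m=r(\cdot,\xi_m)e_m$, and put $\sigma=(1+2|E|^{1/2})^2-1$.

**Lemma 2.** The numbers $\xi_m$ can be chosen so that
$$\|P_G\Xi\|\le C\delta^{1/2},\qquad\|P_E\Xi\|\le C_0\sqrt{1+\sigma},\qquad\|P_E\Xi P_E\|\le C_0\sqrt{\sigma(1+\sigma)} .$$

*Proof:* The first bound holds for every choice. To see this, write
$$r(x,\xi_m)=r(x,1)+\int_1^2\mathbf 1_{\{\xi<\xi_m\}}\,\partial_\xi r(x,\xi)\,d\xi,$$
and use Minkowski's inequality, Parseval's identity and Lemma 1(b).

For the other bounds we may assume $|E|>0$. Let the $\xi_m$ be independent and uniform on $[1,2]$, and put
$$w_m=(a_m,b_m)=\big(P_Ee_m,\ C_0^{-1}P_E\,r(\cdot,\xi_m)e_m\big)\in L^2(E)\oplus L^2(E).$$
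Then $\|w_m\|^2\le2|E|$. Since $r$ has mean zero in $\xi$, Parseval's identity gives, for $f,g\in L^2(E)$,
$$\mathbb E\sum_m|\langle f,a_m\rangle+\langle g,b_m\rangle|^2=\mathbb E\,\|f+C_0^{-1}\bar rg\|^2\le\|f\|^2+\|g\|^2 .$$

We claim that for some choice of the $\xi_m$,
$$\sum_m|\langle f,a_m\rangle+\langle g,b_m\rangle|^2\le(1+\sigma)(\|f\|^2+\|g\|^2)\quad\text{for all } f,g.\tag{3}$$
First restrict to finitely many $m$ and to a finite-dimensional subspace of pairs $(f,g)$. Each $w_m$ depends continuously on $\xi_m$, so rounding $\xi_m$ to a fine grid changes the covariance arbitrarily little. Since $(1+\sqrt{2|E|})^2<1+\sigma$, Fact 3 gives the restricted inequality. The restricted inequalities define closed subsets of the compact space $[1,2]^{\mathbb Z}$, and these have the finite intersection property. This proves (3).

Let $S_1f=(\langle f,a_m\rangle)_m$, which is an isometry, and let $S_2g=(\langle g,b_m\rangle)_m$. Taking $f=0$ in (3) gives $\|S_2\|^2\le1+\sigma$. Expanding the square in (3) gives
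$$2|\langle S_1f,S_2g\rangle|\le\sigma\|f\|^2+(1+\sigma)\|g\|^2,$$
so $\|S_2^*S_1\|^2\le\sigma(1+\sigma)$. Finally, $\|P_E\Xi\|=C_0\|S_2\|$ and $P_E\Xi P_E=C_0S_2^*S_1$. $\square$

Since $\Xi=P_G\Xi+P_E\Xi$ and $(P_E\Xi)^2=(P_E\Xi P_E)(P_E\Xi)$, Lemma 2 shows that $\|\Xi^2\|\to0$ as $\delta\to0$. Fix $\delta<1/4$ so small that $\|\Xi^2\|<1$. Then $I+\Xi$ is invertible, and by Lemma 1(a) the functions
$$\Phi e_{\lambda_m}=\xi_m\,q\,(I+\Xi)e_m$$
form a Riesz basis. We have proved the following.

**Theorem 1.** *Sampling theorem for one unbounded layer.* Every $\kappa$-tile of $\mathbb R$ that contains a bounded $(\kappa-1)$-tile for the same lattice has a Riesz sampling set. It can be taken to consist of $\kappa-1$ shifted lattices and one jittered lattice.

For example, partition $[0,1)$ into intervals $I_1,I_2,\dots$ of positive length. The $2$-tile $[0,1)\cup\bigcup_j(I_j+j)$ has no Riesz sampling set formed by two shifts of $\mathbb Z$ (cf. [7], [8]), yet Theorem 1 applies to it.

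## IV. Unions with No Riesz Sampling Set

In Subsections A–C, $\Lambda$ is assumed to be a Riesz sampling set for a set $\Omega\subset\mathbb R^d$ of finite measure. Constants $C$ depend only on $\Omega$, $\Lambda$ and a function $\varphi$ fixed below.

### A. Subtracting the overlap with a translate

Call a spectrum $g$ *local* if it is supported in a union of two cubes of side $2$, located anywhere. Its *alias* $\mathcal Ag$ is the unique element of $L^2(\Omega)$ with the same samples as $g$. By Fact 1 and (1), $\|\mathcal Ag\|\le C\|g\|$. For $h\in\mathbb R^d$, put
$$Y_h=\Omega\setminus(\Omega+h).$$

**Lemma 3.** Let $g$ be local and let $F=\mathcal Ag$.

- (a) $\|g\|\le C\|P_{Y_h}F\|+C\|g-P_{(\Omega+h)\setminus\Omega}\,g\|$.
- (b) If $c$ is a scalar and $\tau_hg-cg$ is local, then $\|\tau_hF-cF\|\le C\|\tau_hg-cg\|+C\|P_{Y_{-h}}F\|$.

*Proof:* (a) Since $\mathcal A$ is bounded on local spectra, we may assume that $g$ is supported in $(\Omega+h)\setminus\Omega$. Subtract the part of $F$ that lies in the overlap, and put
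$$f=g-P_{\Omega\cap(\Omega+h)}F .$$
This spectrum is supported in $\Omega+h$, has norm at least $\|g\|$, and has the same samples as $P_{Y_h}F$. Applying (1) on $\Omega+h$ and on $\Omega$ gives $\alpha\|g\|\le\|Tf\|\le\beta\|P_{Y_h}F\|$.

(b) The spectrum $f=\tau_hF-cF$ has the same samples as $\tau_hg-cg$. Its part $f'$ outside $\Omega$ is supported in $\Omega+h$ and has norm $\|P_{Y_{-h}}F\|$. By (1), $\alpha\|f-f'\|\le\|Tf\|+\beta\|f'\|$, and Fact 1 bounds $\|Tf\|$. $\square$

### B. Aliasing of narrow pulses

Let $\chi_\lambda\in L^2(\Omega)$ have sample $1$ at $\lambda$ and sample $0$ at the other points of $\Lambda$. Then $\|\chi_\lambda\|\le1/\alpha$. The next lemma says that, on average, these spectra do not concentrate on small sets.

**Lemma 4.** For every $\epsilon>0$ and all sufficiently large $L$,
$$\sum_{|\lambda|\le L}\|P_Y\chi_\lambda\|^2\le CL^d(|Y|+\epsilon)\quad\text{for all } Y .$$

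*Proof:* We first show that $\{e_{-\lambda}\chi_\lambda\}$ is relatively compact in $L^2$. Take a sequence $f_j=e_{-\lambda_j}\chi_{\lambda_j}$, and pass to a subsequence that converges weakly to some $f\in L^2(\Omega)$. By (1) for $\Lambda-\lambda_j$,
$$\alpha^2\|f_j-f\|^2\le\sum_{\mu\in\Lambda-\lambda_j}|\hat f_j(\mu)-\hat f(\mu)|^2 .$$
For fixed $R>0$, there are boundedly many terms with $|\mu|\le R$. They tend to zero uniformly, because $\{P_\Omega e_\mu:|\mu|\le R\}$ is compact in $L^2$.

In the remaining terms $\hat f_j(\mu)=0$. So it suffices to show that $\sum_{|\mu|>R}|\hat f(\mu)|^2\to0$ as $R\to\infty$, uniformly in $j$. By the upper bound in (1), we may assume that $f$ has bounded support. Writing $f$ as its product with a smooth cutoff gives
$$|\hat f(\mu)|^2\le C_f\int|\hat f(t)|^2(1+|t-\mu|)^{-d-1}dt .$$
The claim now follows from separation and dominated convergence.

By compactness, there is $R$ such that each $\hat\chi_\lambda$ has energy at most $\epsilon$ outside $\lambda+[-R,R]^d$. Let $L\ge\max(R,1)$, and let $\Pi$ be the orthogonal projection onto the functions whose Fourier transforms are supported in $[-2L,2L]^d$. The squared Hilbert–Schmidt norm of $P_Y\Pi$ is $(4L)^d|Y|$. The $\chi_\lambda$ are the images of an orthonormal basis under a map of norm at most $1/\alpha$. Hence
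$$\sum_{|\lambda|\le L}\|P_Y\chi_\lambda\|^2\le2\alpha^{-2}(4L)^d|Y|+2\epsilon\,\#\{\lambda:|\lambda|\le L\},$$
and the last count is at most $CL^d$. $\square$

Fix a smooth $\varphi$ with $\|\varphi\|=1$, supported in the interior of $Q_1=[-\frac12,\frac12)^d$. For a width $0<\eta\le1$, define the *pulses* and their aliases by
$$\varphi_{x,s}(u)=\eta^{-d/2}\varphi\Big(\frac{u-x}\eta\Big)\,e_s(u-x),\qquad F_{x,s}=\mathcal A\varphi_{x,s}.$$

**Lemma 5.** Given $\eta$ and $\epsilon>0$, there is $L$ with the following property. If $s$ is uniform on $[-L,L]^d$, then for every set $Y$,

- (a) $\int_V\mathbb E_s\|P_YF_{x,s}\|^2\,dx\le C(|Y|+\epsilon)$ for every cube $V$ of side at most $1$;
- (b) $\mathbb E_s\|P_YF_{x,s}\|^2\le C\eta^{-d}(|Y|+\epsilon)$ for every $x$.

*Proof:* With $b(t)=\eta^{d/2}\hat\varphi(\eta t)$, we have
$$F_{x,s}=\sum_\lambda e_{-\lambda}(x)\,b(\lambda-s)\,\chi_\lambda .\tag{4}$$
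For $j=1,2$ and large $L$,
$$\mathbb E_s\sum_\lambda|b(\lambda-s)|^j\,\|P_Y\chi_\lambda\|^2\le C\Big(\int|b|^j\Big)(|Y|+\epsilon).\tag{5}$$
Indeed, $\mathbb E_s|b(\lambda-s)|^j\le(2L)^{-d}\int|b|^j$, so Lemma 4 handles the terms with $|\lambda|\le2L$. The sum of the other terms tends to zero as $L\to\infty$, uniformly in $Y$, because $b$ decays rapidly.

For (a), apply the second inequality of Fact 1 to (4) in the variable $x$, and then use (5) with $j=2$ and $\int|b|^2=1$. For (b), apply the Cauchy–Schwarz inequality to (4), and then use (5) with $j=1$. Here both $\sum_\lambda|b(\lambda-s)|$ and $\int|b|$ are at most $C\eta^{-d/2}$. $\square$

### C. Patterns and probes

Our sets will look, at infinitely many scales, like a simple set with tiny cubes removed and added.

**Definition 1.** A *pattern of order $k$* in $\Omega$ consists of a bounded set $\Omega^\circ$, a cube $V$ of side at most $1$, numbers $0<\eta\le H\le1$, and nonempty finite sets $U^-,U^+\subset\mathbb R^d$. Put $Q=\eta Q_1$ and
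$$\Omega^\sharp=\big(\Omega^\circ\setminus(U^-+Q)\big)\cup(U^++Q),\qquad Z=\Omega\,\triangle\,\Omega^\sharp,$$
and let $\partial$ be the set of points within distance $H$ of the boundary of $\Omega^\circ$. We require
$$|\partial|\le\frac{|V|}k,\qquad(\#U^-+\#U^+)\,\eta^d\le\frac{|V|}k,\qquad|Z|\le\frac{\eta^d}k .\tag{6}$$

The set $Y^*=\partial\cup(U^++Q)\cup Z$ then has measure at most $3|V|/k$. Moreover,
$$Y_h\subset Y^*\cup(U^-+h+Q)\cup(Z+h),\qquad|h|\le H.\tag{7}$$
To check this, let $u\in Y_h$ lie outside $Y^*$ and $Z+h$. Then $u\in\Omega^\circ\setminus\partial$, so $u-h\in\Omega^\circ$. Also $u-h\notin\Omega^\sharp$, and therefore $u-h\in U^-+Q$.

Given a pattern, we take $L$ from Lemma 5 with $\epsilon=\eta^d/k$. From now on, $\mathbb E$ denotes the mean over $x\in V$ and $s\in[-L,L]^d$. By Lemma 5(a), for every $a\in\mathbb R^d$ and every fixed $Y$ with $|Y|\le5|V|/k$,
$$\mathbb E\,\|P_YF_{x+a,s}\|^2\le C/k.\tag{8}$$

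**Definition 2.** Let $\mathcal N\subset\mathbb Z^d$ have one or two elements, and let $\mathcal P\subset\mathbb R^d$ be finite. A *probe of type $(\mathcal N,\mathcal P)$* is a partition of $V$ into cubes of side at most $H$, with $k$ *centers* $v_1,\dots,v_k$ in each of them, such that

1. $V+\mathcal N$ is disjoint from $\Omega^\circ$, and $v_i+\mathcal N\subset U^+$ for every center;
2. for each cube of the partition, the $k$ sets $\big((U^--v_i)\setminus\mathcal P\big)+Q$ are pairwise disjoint.

The following is the key step. It says that a pulse must alias onto the exceptional positions $\mathcal P$.

**Lemma 6.** Suppose a pattern of order $k$ has a probe of type $(\mathcal N,\mathcal P)$. Let $g=\varphi_{x+a,s}$ if $\mathcal N=\{a\}$, and let $g=\varphi_{x+a,s}-\varphi_{x+b,s}$ if $\mathcal N=\{a,b\}$. Then for all $x\in V$ and all $s$,
$$1\le C\,\|P_{x+\mathcal P+Q}\,\mathcal Ag\|+\rho(x,s),\qquad\text{where }\ \mathbb E\,\rho^2\le C/k .$$

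*Proof:* Note that $1\le\|g\|\le2$. Let $v_1,\dots,v_k$ be the centers in the cube containing $x$, and put $h_i=x-v_i$.

The support of $g$ lies in $x+\mathcal N+Q$, which is contained in $\Omega^\sharp+h_i$. So the part of $g$ outside $\Omega+h_i$ is supported in $Z+h_i$. Its squared norm is at most $C\eta^{-d}|Z|\le C/k$.

The part of $g$ inside $\Omega$ is supported in $Y^*$. Indeed, a point of that part outside $Z$ and $U^++Q$ belongs to $\Omega^\circ$. It is within distance $H$ of $x+\mathcal N$, which misses $\Omega^\circ$, and so it lies in $\partial$. Integrating over $x$ gives
$$\mathbb E\|P_{Y^*}g\|^2\le C|Y^*|/|V|\le C/k .$$

Put $R_i=x+\big((U^--v_i)\setminus\mathcal P\big)+Q$. By Lemma 3(a) and (7), for each $i$,
$$1\le C\|P_{x+\mathcal P+Q}\mathcal Ag\|+C\Big(\|P_{R_i}\mathcal Ag\|+\|P_{Y^*}\mathcal Ag\|+\|P_{Z+h_i}\mathcal Ag\|+\|P_{Y^*}g\|+k^{-1/2}\Big).$$
Average this over $i$, and let $\rho$ be the resulting second term. Since the $R_i$ are disjoint,
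$$\frac1k\sum_i\|P_{R_i}\mathcal Ag\|\le k^{-1/2}\|\mathcal Ag\|\le Ck^{-1/2}.$$
The term $\|P_{Y^*}\mathcal Ag\|$ has mean square at most $C/k$ by (8). The same holds for $\|P_{Z+h_i}\mathcal Ag\|$, by Lemma 5(b) and (6), applied for each fixed $x$. $\square$

**Corollary 1.** A set of finite measure that has patterns of arbitrarily large order, each with a probe of type $(\{0\},\emptyset)$, has no Riesz sampling set.

*Proof:* Otherwise Lemma 6 would give $1\le C/k$ for arbitrarily large $k$. $\square$

To obtain condition 2 of Definition 2, we will place the centers in general position. Given a countable group $\Gamma\subset\mathbb R^d$, call a finite set of points *generic modulo $\Gamma$* if $v+w-v'-w'\in\Gamma$ holds for its points only when the pairs $(v,w)$ and $(v',w')$ agree up to order. Almost every choice of points is generic.

### D. Bounded Nyquist regions for two lattices

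Let $\Gamma_1$ and $\Gamma_2$ be incommensurable lattices. Choose a nonzero linear functional $\ell$ that vanishes on $\Gamma_1\cap\Gamma_2$. Let $A_0$ and $B_0$ be half-open fundamental parallelepipeds for $\Gamma_1$ and $\Gamma_2$, placed so that $\sup\ell(A_0)<\inf\ell(B_0)$. Let $W$ be an open unit cube disjoint from both.

For $v\in W$, put $z_0=v$. For odd $i$, let $z_i$ be the point of $A_0$ congruent to $z_{i-1}$ modulo $\Gamma_1$. For even $i\ge2$, let $z_i$ be the point of $B_0$ congruent to $z_{i-1}$ modulo $\Gamma_2$. We call $z_0,\dots,z_n$ the *chain* of length $n$ starting at $v$.

The points of a chain are distinct. If $z_i=z_j$ with $1\le i<j$, then the steps between them sum to zero, so the sum of the $\Gamma_1$-steps lies in $\Gamma_1\cap\Gamma_2$. But each such step goes from $B_0$ to $A_0$ and strictly decreases $\ell$, a contradiction.

To *exchange* along a chain is to replace $z_i$ by $z_{i-1}$ for $1\le i\le n$. The replacement is made in $A_0$ when $i$ is odd and in $B_0$ when $i$ is even. Exchanging along any measurable family of pairwise disjoint chains produces disjoint bounded Nyquist regions $A$ and $B$ for $\Gamma_1$ and $\Gamma_2$. Their union is $A_0\cup B_0$ with the first point of each chain added and the last point removed. Thus a hole and an added piece can be related by a long word in the two lattices, although $A$ and $B$ stay bounded.

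We build such a family in stages $k=1,2,\dots$. After each stage, the starting points form a finite union of boxes. Stage $k$ has three steps.

1. *Choose a tube.* For almost every $v\in W$, the points $z_1,\dots,z_k$ are interior to $A_0$ or $B_0$. Take a small cube $V_k\subset W$ around such a point. Then $z_i=v+\gamma_i$ for all $v\in V_k$ and $0\le i\le k$, with fixed distinct $\gamma_i\in\Gamma_1+\Gamma_2$. Make $V_k$ so small that the cubes $V_k+\gamma_i$ are disjoint and
$$2(k+1)^3|V_k|\le2^{-k}\eta_j^d/j\quad\text{for all } j<k,\tag{9}$$
where $\eta_j$ is the width used at stage $j$. The union of these cubes is the *tube*.

2. *Clear the tube.* Delete every earlier chain that meets the tube. Let $\Omega^\circ$ be the union obtained by exchanging along the remaining chains. It is disjoint from $V_k$, and its boundary is a compact null set. Choose $H\le1$ so that $|\partial|\le|V_k|/k$.

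3. *Insert new chains.* Partition $V_k$ into cubes of side at most $H$. Choose centers $v_1,\dots,v_k$ in the interior of each, so that the set $U^+$ of all centers is generic modulo $\Gamma_1+\Gamma_2$. Give the center $v_i$ the length $n(v_i)=i$, and put $U^-=\{v+\gamma_{n(v)}:v\in U^+\}$. For a small $\eta_k\le H$ and $Q=\eta_kQ_1$, insert the chains of length $n(v)$ that start in $v+Q$, for each $v\in U^+$.

In step 3, the sets $U^--v_i$ belonging to one cube of the partition are disjoint. To see this, suppose
$$v+\gamma_{n(v)}-v_i=w+\gamma_{n(w)}-v_j,\qquad i\ne j .$$
Genericity forces $v=v_i$ and $w=v_j$, and then $\gamma_i=\gamma_j$, which is false. We take $\eta_k$ so small that these sets remain disjoint after adding $Q$, that the cubes $v+Q$ are disjoint and lie in $V_k$, and that the second inequality in (6) holds.

The new chains lie in the cleared tube, so all chains present after stage $k$ are pairwise disjoint. Exchanging along them gives exactly the set $\Omega^\sharp$ of Definition 1, with $V=V_k$.

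Let $A$ and $B$ be obtained by exchanging along all chains that are never deleted, and let $\Omega=A\cup B$. The tube at stage $l$ has measure $(l+1)|V_l|$. So among the chains inserted at a stage $j<l$, those that meet it have starting points of measure at most $(j+1)(l+1)|V_l|$. Consequently, the first and last points of all chains inserted or deleted at stage $l$ have total measure at most $2(l+1)^3|V_l|$. By (9), the set $\Omega^\sharp$ of stage $k$ satisfies
$$|\Omega\,\triangle\,\Omega^\sharp|\le\sum_{l>k}2^{-l}\eta_k^d/k\le\eta_k^d/k .$$
Thus $\Omega$ has a pattern of every order, with a probe of type $(\{0\},\emptyset)$.

**Theorem 2.** *Two-lattice theorem.* For lattices $\Gamma_1,\Gamma_2\subset\mathbb R^d$, $d\ge1$, the following are equivalent.

- (a) $\Gamma_1$ and $\Gamma_2$ are commensurable.
- (b) Whenever $A$ and $B$ are disjoint bounded Nyquist regions for $\Gamma_1$ and $\Gamma_2$, respectively, $A\cup B$ has a Riesz sampling set.

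*Proof:* If (a) holds, then $\Gamma=\Gamma_1+\Gamma_2$ is a lattice, and a Nyquist region for $\Gamma_i$ is a $[\Gamma:\Gamma_i]$-tile for $\Gamma$. Hence $A\cup B$ is a bounded multi-tile, and Fact 2 applies. If (a) fails, the construction above and Corollary 1 show that (b) fails. $\square$

Since $A$ and $B$ each have an orthogonal basis of exponentials, this answers the first question of the introduction in the negative, already for $d=1$.

### E. Unbounded multi-tiles

With a single lattice, each added piece lies in the same cosets as a hole, so the exceptional set $\mathcal P$ cannot be empty. The obstruction will come instead from a pigeonhole argument, for which we need the aliases to be nearly constant below the scale $\eta$.

**Lemma 7.** Consider a pattern of order $k$, and let $a\in\mathbb R^d$ and $0<\theta<1$. Put $\Psi_a=e_{-s}F_{x+a,s}$, and let $\widetilde\Psi_a$ be the average of $\tau_t\Psi_a$ over $t\in\theta Q$. Then
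$$\|\Psi_a-\widetilde\Psi_a\|\le C\theta+\rho_a(x,s),\qquad\text{where }\ \mathbb E\,\rho_a^2\le C/k .$$

*Proof:* Let $g=\varphi_{x+a,s}$, $t\in\theta Q$ and $c=e_s(-t)$. Then $\|\tau_tg-cg\|\le C\theta$, by the smoothness of $\varphi$. Lemma 3(b) gives
$$\|\tau_t\Psi_a-\Psi_a\|=\|\tau_tF_{x+a,s}-cF_{x+a,s}\|\le C\theta+C\|P_{Y_{-t}}F_{x+a,s}\| .$$
By (6) and (7), $|Y_{-t}|\le5|V|/k$. Now average over $t$ and use (8). $\square$

We construct a $\kappa$-tile for $\mathbb Z^d$ by specifying its part *above* each subset $S$ of $[0,1)^d$, meaning its intersection with $S+\mathbb Z^d$. Let $\iota=(1,0,\dots,0)$. The first $\kappa-2$ layers are the cubes $[0,1)^d-j\iota$, for $1\le j\le\kappa-2$.

The other two layers are built in stages $k=2,3,\dots$. At the start of stage $k$, they are defined except above a cube $S_k=[0,w_k)^d$, where $w_2=1$. Put $p_2=0$ and $p_{k+1}=p_k+k+2$, and let
$$\mathcal P_k=\{p_k\iota,\ (p_k+1)\iota\},\qquad\mathcal N_k=\{(p_k+j)\iota:2\le j\le k+1\}.$$

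1. Let $\Omega^\circ$ consist of everything defined so far, together with $S_k+\mathcal P_k$. Put $V=[w_k/2,w_k)^d$, and choose $H\le1$ so that $|\partial|\le|V|/k$.

2. Partition $V$ into cubes of side at most $H$. In the interior of each, choose $k$ centers for every two-element set $\{a,b\}\subset\mathcal N_k$, so that the set of all centers is generic modulo $\mathbb Z^d$. For each center $v$ assigned to $\{a,b\}$, put $v+\mathcal P_k$ in $U^-$, and put $v+a$ and $v+b$ in $U^+$.

3. By genericity, the sets $(U^--v)\setminus\mathcal P_k$ are disjoint for distinct centers $v$. Choose $\eta\le H$ so small that they remain disjoint after adding $Q$, that the cubes $v+Q$ are disjoint and lie in $V$, and that the second inequality in (6) holds.

4. Choose $w_{k+1}<w_k/2$ with $4w_{k+1}^d\le\eta^d/k$. Above $S_k\setminus S_{k+1}$, let $\Omega$ coincide with $\Omega^\sharp$.

Step 2 replaces two points of a coset by two others, so $\Omega$ is a $\kappa$-tile. It is a locally finite union of boxes, because $p_k\to\infty$. It differs from the set $\Omega^\sharp$ of stage $k$ only in two layers above $S_{k+1}$, so $|Z|\le4w_{k+1}^d\le\eta^d/k$. Hence $\Omega$ has a pattern of each order $k\ge2$, and this pattern has a probe of type $(\{a,b\},\mathcal P_k)$ for every pair of distinct $a,b\in\mathcal N_k$.

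**Theorem 3.** *Multi-tiles without Riesz bases.* For every $d\ge1$, every lattice in $\mathbb R^d$ and every $\kappa\ge2$, there is a $\kappa$-tile with no Riesz sampling set. It can be taken to be a locally finite union of parallelepipeds, with $\kappa-2$ bounded layers.

*Proof:* After a linear change of variables, the lattice is $\mathbb Z^d$. Suppose that the set $\Omega$ just constructed has a Riesz sampling set, and fix $0<\theta<1$.

Consider the restriction of $\widetilde\Psi_a$ to one of the two cubes of $x+\mathcal P_k+Q$, rescaled isometrically to $L^2(Q_1)$. It is the image of a function of norm at most $C$ under the operator
$$f\mapsto\big(\theta^{-d}\mathbf 1_{\theta Q_1}*f\big)\big|_{Q_1}.$$
This operator is compact and depends only on $\theta$. Therefore there is a number $N\ge2$, independent of $k$, $x$ and $s$, such that among any $N$ of the functions $\widetilde\Psi_a$, two are within $\theta$ of each other in $L^2(x+\mathcal P_k+Q)$.

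Take $k\ge N$ and fix $N$ elements of $\mathcal N_k$. Apply Lemma 7 to each of them, and Lemma 6 to each pair of them. The sum of the squares of all the error terms $\rho$ and $\rho_a$ has mean at most $CN^2/k$. So for large $k$ there is a point $(x,s)$ at which every one of these terms is at most $\theta$.

At this point, choose $a\neq b$ for which $\widetilde\Psi_a$ and $\widetilde\Psi_b$ are within $\theta$ on $x+\mathcal P_k+Q$. By Lemma 7,
$$\big\|P_{x+\mathcal P_k+Q}\,(F_{x+a,s}-F_{x+b,s})\big\|=\big\|P_{x+\mathcal P_k+Q}\,(\Psi_a-\Psi_b)\big\|\le C\theta .$$
Lemma 6 then gives $1\le C\theta$. The constant does not depend on $\theta$, $N$ or $k$, so this is false for small $\theta$. $\square$

## V. Concluding Remarks

This paper has shown that Riesz bases of exponentials cannot be combined in general, even when both pieces are bounded and have orthogonal bases. For bounded Nyquist regions of two lattices, commensurability is exactly the condition under which combining is always possible. It was also shown that boundedness cannot be removed from the multi-tiling theorem, whatever form the sampling set is allowed to take. On the line, one unbounded layer is always permissible, and two need not be. The obstructions concern nonredundant sampling only, since every set of finite measure has a stable sampling set if redundancy is allowed [19].

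Several questions remain. First, Theorem 1 is proved only for $d=1$. Its proof uses the fact that the jitter direction is nearly orthogonal to no nonzero lattice vector, which fails in higher dimensions. Second, the regions in Theorem 2 are interlaced, and their union is obtained by adding and removing arbitrarily small pieces. We do not know whether a counterexample exists with the two regions at a positive distance. Finally, one could seek a criterion that decides which individual multi-tiles have Riesz sampling sets. Lemma 6 is a natural starting point for the necessary part of such a criterion.
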